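\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\floor#1{\left\lfloor#1\right\rfloor}
\def\ceil#1{\left\lceil#1\right\rceil}

\title{Geometric Hitting Set for Rays and Lines via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete, Huang, Mitchell, Parekh, and Phillips showed that a minimum hitting
set for $n$ vertical lines and horizontal rays can be found in $O(nT)$ time,
where $T$ is the cost of bipartite matching. We give a short, self-contained
proof of this theorem. Two counting arguments give lower bounds on the
optimum, and one application of Hall's theorem shows that the larger bound is
always attained. The proof yields a formula for the optimum and an algorithm
that runs in $O(n\log n)$ time.

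\medskip\noindent
\textbf{Keywords:} hitting set $\cdot$ rays and lines $\cdot$ bipartite
matching $\cdot$ min-max theorem
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \emph{geometric hitting set problem} we are given objects in the plane
and must choose as few points as possible so that each object contains a
chosen point. Fekete et al.~\cite{fekete} studied this problem for segments,
rays, and lines with few slopes, as a model for placing sensors on a road
network. Hardness sets in early: they showed that the problem is NP-hard for
vertical lines and horizontal unit segments. Their main exact result is that
it becomes polynomially solvable when the segments are replaced by rays, which
may point left or right and may overlap. Following them, we call this case
HRVL (horizontal rays, vertical lines). It is not just an edge cover problem,
because one point can hit a line and two opposite rays.

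\paragraph{Our results.}
We reprove the HRVL theorem of \cite[Section~4]{fekete} in a stronger form.

(1) The optimum of an HRVL instance equals the larger of two elementary lower
bounds (Theorem~\ref{th:formula}).

(2) An optimal hitting set can be found with two bipartite matching
computations and $O(n\log n)$ further work. This gives the $O(nT)$ bound
of~\cite{fekete}, and in fact a total time of $O(n\log n)$
(Theorem~\ref{th:main}).

The only outside result needed for (1) and for the $O(nT)$ bound is Hall's
theorem.

\paragraph{Related Work.}
The only earlier proof we know is that of~\cite{fekete}. It first shows, by a
case analysis of augmenting paths, that some maximum matching between lines
and overlaps of rays extends to an optimal solution. It finds such a matching
by sweeping alternately from the left and the right, testing lines for
criticality with further matching computations, and it finishes with an edge
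cover. A sequence of exchange lemmas then compares the lines and rays left
over by the sweep with those left over by an optimal solution.

We keep three ideas from that paper: representing two overlapping rays by
their intersection; hitting such a pair with either one point or two, placed
on vertical lines; and seeking a maximum matching whose unmatched lines lie
far to the left and right, in equal numbers. What changes is the proof of
optimality. We compare our solution with an explicit lower bound and never
modify an optimal solution. The augmenting path analysis, the criticality
tests, and the edge cover step all disappear.

We pair the $i$th item of a sorted list with the $(i+s)$th. This is a folklore
device for matching in complete multipartite graphs, and our formula resembles
the one known for that problem~\cite{sitton}. The $O(n\log n)$ bound uses
matching in convex bipartite graphs, due to Glover~\cite{glover} and Lipski
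and Preparata~\cite{lipski}. For the harder case of vertical lines and
horizontal segments, Raman, Sarkar, and Yadav~\cite{raman} recently improved
the $5/3$-approximation of~\cite{fekete} to $1+1/e$.

\section{Hitting Rays and Lines}
\label{sec:ray}

\begin{theorem}
\label{th:main}
A minimum hitting set for $n$ vertical lines and horizontal rays can be
computed in $O(n\log n)$ time. In particular, it can be computed in $O(nT)$
time, where $T$ is the time to find a maximum matching in an $n$-node
bipartite graph.
\end{theorem}

Here is the plan. We group the rays into rows and match as many lines as
possible to rows, one point serving each matched pair. We then slide the
matching toward the median of the unmatched lines. After that, Hall's theorem
lets us hit the unmatched lines two at a time, with each such pair of points
also hitting an unmatched row. We do this just often enough to meet the lower
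bound.

\subsection{Rows and Windows}

We identify each vertical line with its $x$-coordinate, so the lines form a
set $V$ of $v$ distinct reals. A ray that contains another input ray is
redundant, so we may assume that each horizontal line carries at most one ray
of each direction. Two rays that intersect form a \emph{row}, and every other
ray is a row by itself. Let $h$ be the number of rows. Rays of different rows
are disjoint.

The \emph{core} of a row is the intersection of its one or two rays, projected
to the $x$-axis. It is a nonempty closed interval, possibly unbounded. For
$p\le q$ we use two facts.
\begin{description}
\item[(A)] If the core meets $[p,q]$, then the points with $x$-coordinates $p$
and $q$ at the height of the row together hit its rays. Indeed, a leftward ray
of the row contains the first point, and a rightward ray contains the second.
\item[(B)] If the core misses $[p,q]$, then some ray of the row misses the
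strip $p\le x\le q$. Indeed, the end of the core that faces $[p,q]$ is the
apex of a ray pointing away from the strip.
\end{description}

Let $G$ be the bipartite graph that joins each row to the lines in its core.
Let $m$ be the size of a maximum matching in $G$, and put $d=v-m$. A
\emph{window} is an interval $W=[p,q]$ with $p,q\in V$ and $p\le q$. Write
$v(W)$ for the number of lines in $W$, and $h(W)$ for the number of rows whose
cores meet $W$. Define $s$ to be the least integer such that
\begin{equation}
\label{eq:s}
2s\ge d \qquad\text{and}\qquad s\ge v(W)-h(W)\quad\text{for every window } W.
\end{equation}
A maximum matching assigns at least $v(W)-d$ lines of $W$ to distinct rows
whose cores meet $W$, so $v(W)-h(W)\le d$. Hence $\ceil{d/2}\le s\le d$.

\begin{theorem}
\label{th:formula}
A minimum hitting set has exactly $h+s$ points.
\end{theorem}

\subsection{The Lower Bound}

\begin{lemma}
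\label{lem:lower}
Every hitting set has at least $h+s$ points.
\end{lemma}

\begin{proof}
Let $X$ be a hitting set with $h+t$ points. We show that $t$ satisfies both
conditions in~\eqref{eq:s}.

Call a point of $X$ \emph{solitary} if it is the only point of $X$ on some
row, and let $k$ be the number of solitary points. The other $h-k$ rows each
contain at least two points, so $h+t\ge k+2(h-k)$, that is, $h-k\le t$. Thus
there are $h+t-k\le 2t$ non-solitary points. A solitary point hits all rays of
its row, so its $x$-coordinate is in the core. The lines hit by solitary
points can therefore be matched in $G$, and there are at most $m$ of them.
Every point hits at most one line, so $v\le m+2t$, that is, $2t\ge d$.

Now let $W$ be a window. By (B), each of the $h-h(W)$ rows whose cores miss
$W$ has a ray that misses all lines in $W$. These rays and lines are pairwise
disjoint, so $h+t\ge h-h(W)+v(W)$.
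\end{proof}

\subsection{Attaining the Bound}

Take any maximum matching in $G$. Call unmatched lines and rows \emph{free},
and call the line matched to a row its \emph{mate}. There are $d$ free lines.
Fix a real $c\notin V$ with exactly $\floor{d/2}$ of them on its left. A
matched row is \emph{settled} if its core contains no free line strictly
between its mate and $c$.

\begin{lemma}
\label{lem:settle}
In $O(n\log n)$ time we can change the matching so that every matched row is
settled, keeping the number of free lines on each side of $c$ unchanged.
\end{lemma}

\begin{proof}
Visit each matched row once, in order of nondecreasing distance from its
initial mate $b$ to $c$. If its core contains free lines between $b$ and $c$,
rematch the row to the one nearest $c$. This frees $b$ and uses up a free line
on the same side of $c$. Whether or not it was rematched, the row is now
settled. It stays settled, because every line freed later is at least as far
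from $c$ as $b$ is. With the free lines kept in a balanced search tree, a
visit takes $O(\log n)$ time.
\end{proof}

Apply Lemma~\ref{lem:settle}, and let $u_1<\dots<u_d$ be the resulting free
lines. Consider the windows
\[
W_i=[u_i,\,u_{i+s}],\qquad 1\le i\le d-s.
\]
Since $i\le d-s\le\floor{d/2}$ and $i+s>\floor{d/2}$, we have
$u_i<c<u_{i+s}$. So all these windows contain $c$, and their $2(d-s)$
endpoints are distinct.

\begin{lemma}
\label{lem:hall}
There are distinct free rows $R_1,\dots,R_{d-s}$ such that the core of $R_i$
meets $W_i$.
\end{lemma}

\begin{proof}
By Hall's theorem~\cite{hall}, it suffices to show that for every nonempty
$J\subseteq\{1,\dots,d-s\}$, the union $W=\bigcup_{k\in J}W_k$ meets the cores
of at least $|J|$ free rows. Let $i=\min J$ and $j=\max J$. All the windows
contain $c$, so $W=[u_i,u_{j+s}]$. This window contains $j+s-i+1\ge |J|+s$
free lines, and hence at most $v(W)-|J|-s$ matched lines.

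If the core of a matched row meets $W$, then its mate lies in $W$. Otherwise
the core, being an interval, would contain the endpoint of $W$ nearest the
mate. That endpoint is a free line strictly between the mate and $c$, and the
row would not be settled.

So at most $v(W)-|J|-s$ matched rows have cores that meet $W$. The number of
free rows whose cores meet $W$ is therefore at least
\[
h(W)-\bigl(v(W)-|J|-s\bigr)\ \ge\ |J|,
\]
by~\eqref{eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Place points as follows.
\begin{description}
\item[(i)] For each matched row, place a point where it crosses its mate.
\item[(ii)] For each row $R_i$, place points on the lines $u_i$ and $u_{i+s}$
at the height of $R_i$.
\item[(iii)] For each remaining row, place a point common to its rays.
\item[(iv)] Place a point on each of the $d-2(d-s)=2s-d$ free lines not used
in~(ii).
\end{description}
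By (A), the points in (ii) hit the rays of the rows $R_i$. So all rays and
lines are hit. We have used one point per row, a second point for each of the
$d-s$ rows $R_i$, and $2s-d$ further points, for a total of $h+s$. By
Lemma~\ref{lem:lower}, this is optimal.
\end{proof}

For example, take lines $1,5,6$ and two rows with cores $[0,10]$ and $\{3\}$.
Then $d=2$ and $s=1$. If the first row is matched to line $1$, the free lines
$5$ and $6$ are of no use to the second row. With $c=5.5$,
Lemma~\ref{lem:settle} rematches the first row to line $5$. Now $W_1=[1,6]$
meets the second core, and three points hit everything.

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We carry out the construction above.
\begin{enumerate}
\item Form the rows by sorting, and find a maximum matching in $G$.
\item Compute $s$.
\item Choose $c$ and settle the matched rows (Lemma~\ref{lem:settle}).
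\item Find a maximum matching between the windows $W_i$ and the free rows
whose cores meet them. By Lemma~\ref{lem:hall}, it covers every $W_i$.
\item Output the points (i)--(iv).
\end{enumerate}
For Step~2, let $x_1<\dots<x_v$ be the lines. By sorting, find the numbers
$\lambda_i$ and $\rho_i$ of cores that lie entirely to the left and entirely
to the right of $x_i$. For $W=[x_i,x_j]$ we have
\[
v(W)-h(W)=(\lambda_i-i)+(\rho_j+j)+1-h.
\]
One scan over $j$, maintaining $\max_{i\le j}(\lambda_i-i)$, finds the largest
of these values, and hence $s$.

Thus everything except the two matchings takes $O(n\log n)$ time. Both graphs
have at most $n$ nodes. Writing them out and calling any matching algorithm
gives total time $O(n^2+T)$, which is $O(nT)$ because $T=\Omega(n)$.

For the faster bound, recall that a bipartite graph is \emph{convex} if one
side is ordered so that each node of the other side has consecutive neighbors.
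Given the first and last neighbor of each such node, a maximum matching in an
$n$-node convex graph can be found in $O(n\log n)$ time~\cite{glover,lipski}.
The graph $G$ is convex, since cores are intervals. The graph of Step~4 is
also convex: a core with ends $\alpha\le\beta$ meets $W_i$ exactly when
$u_i\le\beta$ and $u_{i+s}\ge\alpha$, and this holds for consecutive values
of~$i$. In both graphs, binary search finds the first and last neighbors.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The optimum for horizontal rays and vertical lines is determined by two
obstructions: a shortage of matches between lines and rows, and a family of
pairwise disjoint objects defined by a single window. Neither can be omitted.
For lines $0,2,4$ and cores $\{1\},\{3\}$, only the first condition
in~\eqref{eq:s} forces $s=2$. For lines $2,3$ and the single core $[0,1]$,
only the second does.

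Our proof uses the fact that a vertical line can be hit at the height of any
row. It would be interesting to know whether a comparable formula holds when
the vertical objects are rays as well.

\end{document}
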